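\documentclass[reqno,a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\newtheorem{con}[theorem]{Conjecture}
\newtheorem{Que}[theorem]{Question}
\newtheorem{sign}[theorem]{Notation}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Oc}{\mathcal O}
\newcommand{\gen}{\mathrm{gen}}
\DeclareMathOperator{\conv}{Conv}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\pr}{pr}

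\title{Newton numbers, negligible faces and bifurcation values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f:\C^n\to\C$ be a polynomial that is Newton non-degenerate at infinity. In 1990 N\'emethi and Zaharia proved that its bifurcation values, other than $f(0)$ and its critical values, are critical values of the truncations of $f$ to the ``bad'' faces of its Newton polytope. They conjectured the converse. We settle this conjecture by attaching a Newton number to every face through the origin. A face with non-zero Newton number always produces bifurcation values. In particular, the conjecture holds in all dimensions for all faces that do not lie in a coordinate hyperplane. A convenient face with zero Newton number produces none for generic coefficients, so Selyanin's $B_k$-polytopes give counterexamples for every $n\ge3$.

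If the faces responsible for a value are convenient, we show, for arbitrary non-degenerate coefficients, that it is a bifurcation value exactly when the Euler characteristic of the fibre jumps there. For $n=3$ we remove the convenience assumption and obtain a closed formula for the bifurcation set away from $f(0)$.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The \textbf{bifurcation set} $B_f$ of a polynomial $f:\C^n\to\C$ is the smallest subset of $\C$ outside which $f$ is a locally trivial $C^\infty$ fibration. It is finite and contains the set $\Sigma(f)$ of critical values. It can be larger: $x+x^2y$ has no critical points, and its bifurcation set is $\{0\}$ (see \cite{Bro88}).

Throughout, $f=\sum_{a\in A}c_ax^a$ has support $A\subset\Z^n_{\ge0}\setminus 0$, so that $f(0)=0$, and its \textbf{Newton polytope} $P=\conv(A\cup\{0\})$ has dimension $n$. The \textbf{truncation} of $f$ to a face $\gamma$ of $P$ is $f_\gamma=\sum_{a\in A\cap\gamma}c_ax^a$. We always assume that $f$ is \textbf{non-degenerate}: if $0\notin\gamma$, then $f_\gamma$ has no critical points in the torus $T=(\C\setminus0)^n$.

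\begin{definition}
A face $\gamma$ of $P$ is \textbf{central} if it contains the origin. We write $\Sigma_\gamma$ for the set of critical values of $f_\gamma$ on $T$. A central face of positive dimension is \textbf{bad} if it is the set of minima on $P$ of a covector with a negative coordinate. A face is \textbf{interior} if no coordinate hyperplane contains it.
\end{definition}

N\'emethi and Zaharia \cite{NZ90} proved that
$$B_f\subset\Sigma(f)\cup\{0\}\cup\bigcup_{\gamma\text{ bad}}\Sigma_\gamma .$$
They proved the opposite inclusion for the bad faces when $n=2$, and conjectured it in general (see also the introduction of \cite{Tak20}).

\begin{con}[N\'emethi--Zaharia]\label{NZ_con}
For every bad face $\gamma$ we have $\Sigma_\gamma\setminus\{0\}\subset B_f$.
\end{con}

Zaharia \cite{Zah96} confirmed this under additional assumptions on the singularities at infinity in a smooth toric compactification. The strongest result we know is due to Takeuchi \cite{Tak20}. He computes the jump of the Euler characteristic of the fibres, and proves that it is non-zero under three kinds of assumptions: the singularities at infinity are isolated, the faces producing the value are interior, and one of them satisfies a simplicity condition. He has sharper statements in small dimensions. For maps on a torus with generic coefficients, Esterov \cite{Es13} described the bifurcation set by means of the Euler characteristic.

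\subsection{The Newton number of a face}

\begin{sign}
For $S\subset[n]=\{1,\dots,n\}$ let $\R^S$, $\C^S$ and $T^S$ be the corresponding coordinate subspaces and torus, and put $P_S=P\cap\R^S$. We call $S$ \textbf{full} if $\dim P_S=|S|$. For a central face $\gamma$, let $I=I(\gamma)$ be the smallest set with $\gamma\subset\R^I$, and let $J=[n]\setminus I$. Let $\pr$ be the projection along $\Span\gamma$, and put $N_S=\pr((A\cap\R^S)\setminus\gamma)$ and $N=N_{[n]}$.
\end{sign}

\begin{definition}\label{nu_def}
The \textbf{Newton number} of a central face $\gamma$ is
$$\nu(\gamma)=\sum_{S\supset I}(-1)^{n-|S|}v_S(\gamma),\qquad v_S(\gamma)=\Vol_\Z(\pr P_S)-\Vol_\Z(\conv N_S).$$
Here $\Vol_\Z$ is the lattice volume in $\R^S/\Span\gamma$, normalized to be $1$ on a unimodular simplex. The face $\gamma$ is \textbf{convenient} if every $S\supset I$ is full. It is \textbf{negligible} if it is convenient and $\nu(\gamma)=0$.
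\end{definition}

An interior face is convenient, and its Newton number is the single positive term $v_{[n]}(\gamma)$. The Newton number of a non-convenient face can be negative: it equals $-1$ for the face $\{0\}$ of $x+x^2y+x^2z$.

\begin{theorem}[see \S\ref{proofs_sec}]\label{face_th}
Let $\gamma$ be a central face.
\begin{enumerate}
\item If $\nu(\gamma)\ne0$, then $\Sigma_\gamma\subset B_f$ for every non-degenerate $f$ with support $A$.
\item If $\gamma$ is negligible, then $\Sigma_\gamma\cap B_f=\emptyset$ for generic $f$ with support $A$.
\end{enumerate}
\end{theorem}

\begin{cor}\label{NZ_cor}
Conjecture \ref{NZ_con} holds for all interior faces, in every dimension and with no further assumptions. For faces in coordinate hyperplanes it fails for every $n\ge3$.
\end{cor}

Isolated counterexamples are easy to write down and may be known to experts: the coordinate $x+y+yz+y^2z^2$ is one. The content of Theorem \ref{face_th} is that it decides the conjecture for every convenient face. In \S\ref{Bk_subsec} we show that the resulting list of counterexamples contains a copy of Selyanin's classification \cite{Sel25} of convenient polytopes in $\R^m_{\ge0}$ with zero Newton number.

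Our method also comes from \cite{Sel25}. There the Newton number, an alternating sum of volumes, is rewritten as a sum of positive intersection multiplicities, by an inclusion--exclusion argument that goes back to Oka \cite{Oka79}. Its vanishing then means that a system of partial derivatives has no solutions, and this forces a Cayley structure. We apply this idea locally, at each critical point at infinity (Proposition \ref{positive_prop}). In our setting the absence of solutions gives a complete vector field that trivializes $f$.

\subsection{Euler characteristic and three variables}

For special coefficients a negligible face can still produce a bifurcation value (Example \ref{three_ex}). The next theorem covers all non-degenerate coefficients. Put $F_t=f^{-1}(t)$, and let $\chi_\gen$ be the Euler characteristic of a generic fibre.

\begin{theorem}[see \S\ref{trivial_subsec}]\label{euler_th}
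Let $b\in\C$, and suppose that every central face $\gamma$ with $b\in\Sigma_\gamma$ is convenient. Then the following are equivalent.
\begin{enumerate}
\item $b\in B_f$.
\item $\chi(F_b)\ne\chi_\gen$.
\item There are a central face $\gamma$, a critical point $y\in T$ of $f_\gamma$ with value $b$, and a sequence of points $x\in T^I\times\C^J$ with $\partial_jf(x)=0$ for all $j\in J$, along which
$$x^a\to y^a\quad(a\in A\cap\gamma),\qquad x^a\to0\quad(a\in A\setminus\gamma).$$
\end{enumerate}
\end{theorem}

The equivalence of the first two conditions is classical for $n=2$ \cite{HL84}. It is also known for polynomials with isolated singularities at infinity in the projective sense \cite{Par95,ST95}, a condition that non-degenerate polynomials need not satisfy. In three variables we need no assumption on the faces.

\begin{theorem}[see \S\ref{three_subsec}]\label{three_th}
Let $n=3$ and $b\ne0$. Then $b\in B_f$ if and only if $\chi(F_b)\ne\chi_\gen$. Moreover,
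$$B_f\setminus\{0\}=\bigcup_{\gamma\text{ central and interior}}\Sigma(f_\gamma)\setminus\{0\},$$
where $\Sigma(f_\gamma)$ is the set of critical values of $f_\gamma$ on the whole of $\C^3$.
\end{theorem}

For $n\ge4$ convenience cannot be dropped from Theorem \ref{euler_th} or from Theorem \ref{face_th}(2); see Example \ref{four_ex}. Thus the following question remains open. It includes the question of when $f(0)$ is a bifurcation value, which Conjecture \ref{NZ_con} leaves aside.

\begin{Que}
Which non-convenient faces with zero Newton number produce bifurcation values?
\end{Que}

\section{Preliminaries}

\subsection{The logarithmic gradient map}\label{toric_subsec}

Let $\sigma$ be the cone spanned by $A$, and let $X=\Spec\C[\sigma\cap\Z^n]$. This toric variety is normal and Cohen--Macaulay \cite{Hoc72}. Its orbits $O_\gamma$ correspond to the central faces of $P$. We write $X_S$ for the closure of $O_{P_S}$. The inclusion $\sigma\subset\R^n_{\ge0}$ gives a morphism $\pi:\C^n\to X$, and $f$ descends to a function on $X$, denoted by the same letter. Consider the maps
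$$\varphi=(x^a)_{a\in A}:X\to\C^A,\qquad L=(x_1\partial_1f,\dots,x_n\partial_nf):X\to\C^n .$$
The map $\varphi$ is finite. Put $Z=L^{-1}(0)$. On $O_\gamma$ all monomials outside $\gamma$ vanish. Hence $L(O_\gamma)\subset\Span_\C\gamma$, the set $Z\cap O_\gamma$ is the critical set of $f_\gamma$ on $O_\gamma$, and
$$\Sigma_\gamma=f(Z\cap O_\gamma).$$

The next lemma is essentially due to Kouchnirenko \cite{Kou76}.

\begin{lemma}\label{finite_lem}
There is a constant $C$ with $|\varphi|\le C(1+|L|)$ on $X$. The map $L$ is finite and flat. In particular, $Z$ is finite.
\end{lemma}

\begin{proof}
We have $L=\Lambda\circ\varphi$ for a linear map $\Lambda$. The closure of $\varphi(X)$ in $\mathbb P(\C\oplus\C^A)$ is the projective toric variety of $A\cup\{0\}$. Each of its points at infinity is represented by a vector with coordinates $x^a$ for $a\in\delta$ and $0$ for $a\notin\delta$, where $x\in T$ and $\delta$ is a non-central face. On this vector $\Lambda$ equals $(x_i\partial_if_\delta(x))_i\ne0$. The inequality follows by compactness. So $L$ is a proper morphism of affine varieties, and hence finite. It is flat because $X$ is Cohen--Macaulay of dimension $n$.
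\end{proof}

If $S$ is full, the lemma applies to $f|_{\C^S}$ and shows that $L:X_S\to\C^S$ is finite and flat.

\begin{remark}\label{U_rem}
Suppose that $\gamma$ is convenient. For each $j\in J$ the set $A$ contains a point $a$ with
$$x^a=x_j^k\cdot(\text{a monomial in the variables }x_i,\ i\in I),\qquad k\ge1 .$$
Therefore $\sigma+\Span P_I=\R^I\oplus\R^J_{\ge0}$. So $\pi$ identifies $U=T^I\times\C^J$ with an open subset of $X$, namely the union of the orbits $O_\delta$ with $\Span\delta\supset\R^I$. A monomial in the relative interior of the cone over $\gamma$ does not vanish on $O_\gamma$, and involves all $x_i$ with $i\in I$. Hence $\pi^{-1}(W)\subset U$ for every small neighbourhood $W\subset X$ of a point of $O_\gamma$.
\end{remark}

\subsection{Critical points and vanishing cycles}

We use the following two results. Recall that a \textbf{very affine variety} is a closed subvariety of a torus.

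\begin{theorem}\cite[Theorem 1]{Huh13}\label{huh_th}
Let $V$ be a smooth very affine variety. Then a monomial in the coordinates of the torus with generic exponents has exactly $(-1)^{\dim V}\chi(V)$ critical points on $V$, and they are all non-degenerate.
\end{theorem}

For a holomorphic function $g$, let $\Phi_g$ be the vanishing cycle functor, shifted so that it preserves perverse sheaves.

\begin{theorem}(See \cite[Chapters VIII--X]{KS90}, \cite{Gin86}, \cite{Mas01}.)\label{sheaf_th}
Let $K$ be a bounded complex of sheaves on a complex manifold, constructible with respect to a Whitney stratification with connected strata $O$.
\begin{enumerate}
\item The functor $\Phi_g$ commutes with perverse cohomology and with proper direct images. The complex $\Phi_gK$ is supported on the stratified critical locus of $g$.
\item If $K$ is perverse, its characteristic cycle is $\sum m_O[\overline{T^*_O}]$ with all $m_O\ge0$. If $z$ is an isolated stratified critical point of $g$ and $g(z)=0$, then $(\Phi_gK)_z$ is concentrated in degree $0$. Its dimension is the local intersection number of the characteristic cycle with the graph of $dg$ over $z$.
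\end{enumerate}
\end{theorem}

\section{Milnor numbers of critical points at infinity}

\begin{definition}
Let $p\in Z$. Put $d_S(p)=\dim_\C\Oc_{X_S,p}/(L_1,\dots,L_n)$ if $S$ is full and $p\in X_S$, and $d_S(p)=0$ otherwise. The \textbf{Milnor number} of $p$ is
$$\mu(p)=\sum_{S\subset[n]}(-1)^{n-|S|}d_S(p).$$
\end{definition}

If $p\in O_\gamma$, only the sets $S\supset I(\gamma)$ contribute. By flatness, a non-zero $d_S(p)$ is the local degree of $L:X_S\to\C^S$ at $p$.

\subsection{The jump of the Euler characteristic}

The following formula is a variant of those in \cite{Es13} and \cite{Tak20}.

\begin{proposition}\label{jump_prop}
For every $t\in\C$ we have
$$\chi(F_t)-\chi_\gen=(-1)^n\sum_{p\in Z,\ f(p)=t}\mu(p).$$
\end{proposition}

\begin{proof}
It suffices to show that for each $S$ the number
\begin{equation}\label{stratum_eq}
\chi(F_t\cap T^S)-(-1)^{|S|}\sum_{f(p)=t}d_S(p)
\end{equation}
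does not depend on $t$. For $S=\emptyset$ it is zero. If $S$ is not full, then $F_t\cap T^S$ is invariant under a subtorus of positive dimension, and (\ref{stratum_eq}) is again zero. In the remaining cases we replace $f$ by $f|_{\C^S}$ and assume that $S=[n]$.

The variety $T\setminus F_t$ is smooth and very affine, with coordinates $x_1,\dots,x_n,f-t$. By Theorem \ref{huh_th}, for generic $(\lambda,s)\in\C^n\times\C$ the function $x^\lambda(f-t)^s$ has $(-1)^{n-1}\chi(F_t\cap T)$ critical points on it, all non-degenerate. Putting $u=(t-f)/s$, we rewrite the critical point equations as
$$L(z)=u\lambda,\qquad f(z)-t+su=0,\qquad u\ne0 .$$
Here $z$ may range over $X$. Indeed, $\lambda$ is not in the span of a proper central face, so the first equation forces $z\in T$.

Let $D=\deg L$, and let $z_1(u),\dots,z_D(u)$ be the points of $L^{-1}(u\lambda)$, listed with multiplicities. The product
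$$R(u)=\prod_{k=1}^D\bigl(f(z_k(u))-t+su\bigr)$$
is the norm of a regular function under a finite flat morphism to the $u$-line. So it is a polynomial, and its non-zero roots, with multiplicities, count the critical points above.

We expand the $z_k(u)$ in Puiseux series. As $u\to\infty$, Lemma \ref{finite_lem} gives $f(z_k(u))=O(u)$. So $\deg R=D$ for generic $s$. As $u\to0$, each $z_k(u)$ tends to a point $p\in Z$, and $d_{[n]}(p)$ of them tend to a given $p$. Along such a branch
$$\frac{df}{du}=\sum_iL_i\,\frac{x_i'(u)}{x_i(u)}=u\sum_i\lambda_i\,\frac{x_i'(u)}{x_i(u)}=O(1),$$
so $f(z_k(u))=f(p)+O(u)$. For generic $s$ the corresponding factor of $R$ therefore has order $1$ at $u=0$ if $f(p)=t$, and order $0$ otherwise. We conclude that
$$(-1)^{n-1}\chi(F_t\cap T)=D-\sum_{f(p)=t}d_{[n]}(p).\qedhere$$
\end{proof}

\subsection{Generic coefficients}

The multiplicities in the next lemma are those of the Gelfand--Kapranov--Zelevinsky decomposition formula (cf. \cite[Chapter 10]{GKZ94} and \cite{Es10}).

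\begin{lemma}\label{generic_lem}
For generic $f$ with support $A$ the following hold.
\begin{enumerate}
\item Every $p\in Z\cap O_\gamma$ is a non-degenerate critical point of $f_\gamma$ on $O_\gamma$.
\item For such $p$ and all $S\supset I$ we have $d_S(p)=v_S(\gamma)$. Hence $\mu(p)=\nu(\gamma)$.
\item The function $f$ takes different values at points of $Z$ with different images under $\varphi$. In particular, the sets $\Sigma_\gamma$ are pairwise disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The set $A\cap\gamma$ spans $\Span\gamma$. So the logarithmic gradient of $f_\gamma$ on $O_\gamma$ is a submersion as a function of the coefficients, and Sard's theorem applies.

(2) If $S$ is not full, both sides vanish. Let $S$ be full. Near $O_\gamma$ the variety $X_S$ is the product of $O_\gamma$ and the affine toric variety $Y$ of the pointed cone spanned by $N_S$. Let $s$ denote the coordinates on $O_\gamma$, and $y^\beta$ the monomials on $Y$. Then
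$$f=f_\gamma(s)+\sum_{\beta\in N_S}g_\beta(s)y^\beta .$$
The point $p$ depends only on the coefficients of $f_\gamma$. The vector $(g_\beta(p))$ is a surjective linear function of the other coefficients. So for generic $f$ it satisfies the following condition: for each compact face $\Delta$ of $\conv N_S+\R_{\ge0}N_S$, the polynomial $\sum_{\beta\in\Delta}g_\beta(p)y^\beta$ has no critical points in the torus.

The ideal $\mathfrak j=(L_1,\dots,L_n)$ of $\Oc_{X_S,p}$ is generated by the logarithmic derivatives of $f$ in $s$ and in $y$. It is contained in $\mathfrak a=(s-s(p))+(y^\beta:\beta\in N_S)$. Consider an arc through $p$ that meets the open orbit. Let $e$ and $k$ be the least orders along it of the coordinates of $s-s(p)$ and of the $y^\beta$, respectively. If $e<k$, then by (1) some derivative in $s$ has order $e$. If $e\ge k$, then by the condition above some derivative in $y$ has order $k$. So $\mathfrak j$ and $\mathfrak a$ have the same order along all such arcs. They therefore have the same integral closure and the same multiplicity.

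The multiplicity of $\mathfrak j$ is $d_S(p)$, since the local ring is Cohen--Macaulay. The multiplicity of $\mathfrak a$ is that of the monomial ideal $(y^\beta)$ on $Y$. This is the lattice volume of the complement of its Newton polyhedron in the cone (see \cite{KK14}), which is $v_S(\gamma)$.

(3) By (1), the points $p\in Z$ locally depend holomorphically on the coefficients. Since they are critical points, $\partial f(p)/\partial c_a=x^a(p)$. So $\varphi(p)$ is the gradient of the critical value, and points with different images give different algebraic functions of the coefficients.
\end{proof}

\subsection{Positivity}

For a convenient face $\gamma$, consider the \textbf{relative critical locus}
$$\Gamma=\{x\in U:\partial_jf(x)=0\text{ for all }j\in J\}\subset X .$$
The following is a local counterpart of the interpretation of the Newton number as an intersection number in \cite[\S5.3]{Sel25}.

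\begin{proposition}\label{positive_prop}
Let $\gamma$ be convenient, and let $p\in Z\cap O_\gamma$. Then $\mu(p)\ge0$. Moreover, $\mu(p)>0$ if and only if $p$ lies in the closure of $\Gamma$.
\end{proposition}

\begin{proof}
Take a small ball $\Omega\subset\C^n$ around $0$, and let $W$ be the connected component of $L^{-1}(\Omega)$ containing $p$. Then $L:W\to\Omega$ is proper and $W\cap Z=\{p\}$. Choose $\lambda\in\Omega\cap\C^I$ outside the complex spans of all central faces whose span does not contain $\R^I$. By Remark \ref{U_rem} we have $L^{-1}(\lambda)\subset U$.

Let $S\supset I$. By flatness, the fibre of $L$ over $\lambda$ in $X_S\cap W$ has length $d_S(p)$. In the smooth variety $U$ this fibre is the zero-dimensional complete intersection
$$x_i\partial_if=\lambda_i\quad(i\in I),\qquad x_j\cdot\partial_jf=0\quad(j\in S\setminus I),\qquad x_j=0\quad(j\notin S).$$
Let $e_S$ be the number of solutions in $W\cap U$, with multiplicities, of the system obtained by replacing each equation $x_j\cdot\partial_jf=0$ with $\partial_jf=0$. Intersection multiplicities are additive in each equation, so
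$$d_S(p)=\sum_{I\subset S'\subset S}e_{S'} .$$
M\"obius inversion gives $\mu(p)=e_{[n]}$. This is the number of points of $\Gamma\cap W$ over $\lambda$, counted with positive multiplicities. Hence $\mu(p)\ge0$. Since $W$ is arbitrarily small, $\mu(p)>0$ implies $p\in\overline\Gamma$.

Conversely, let $Y$ be an irreducible component of $\overline\Gamma$ through $p$. As $\Gamma$ is cut out by $|J|$ equations, $\dim Y\ge|I|$. On the other hand, $L$ maps $Y$ finitely to $\C^I$. So $\dim Y=|I|$, and the proper finite map $Y\cap W\to\Omega\cap\C^I$ is surjective. A preimage of $\lambda$ lies in $Y\cap U\subset\Gamma$. Thus $e_{[n]}>0$.
\end{proof}

\section{Negligible faces}

\subsection{Faces in one coordinate hyperplane}

For such faces the vanishing of $\mu(p)$ can be described explicitly, for all coefficients.

\begin{proposition}\label{B1_prop}
Let $I(\gamma)=\{1,\dots,n-1\}$ and $p\in Z\cap O_\gamma$. Then $\mu(p)\ge0$. Equality holds if and only if both of the following conditions hold:
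\begin{enumerate}
\item among the faces of dimension $\dim\gamma+1$ containing $\gamma$, exactly one face $\gamma'$ is not in the hyperplane $\R^I$;
\item $\partial_nf_{\gamma'}$ does not vanish at the points of $T^I$ that represent $p$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $I$ is not full, then $\mu(p)=d_{[n]}(p)>0$, and the first condition fails because $\dim P=n$. So we assume that $\gamma$ is convenient and use Proposition \ref{positive_prop}. Put $h=x_n\partial_nf$, a regular function on $X$.

Suppose that $\mu(p)=0$. Then $\partial_nf$ has no zeros in $U$ near $p$. Near $p$, the set $X\setminus U$ is the union of the divisors of the facets $\delta\supset\gamma$ other than $P_I$. The function $h$ does not vanish identically on any of them, since $x_n\partial_nf_\delta\ne0$. So near $p$ the divisor of $h$ is $X_I$, with multiplicity one. By normality, $h$ generates the ideal of $X_I$ at $p$.

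This ideal is generated by the monomials that involve $x_n$. By Nakayama's lemma, a single one of them, $x^m$, generates it at $p$. Then $m_n=1$, and $\pr(a)-\pr(m)\in\pr(\sigma)$ for each $a\in A$ with $a_n>0$. So the ray through $\pr(m)$ is the only extremal ray of $\pr(\sigma)$ outside the hyperplane. This is the first condition. The value of $h/x^m$ at $p$ is
\begin{equation}\label{unit_eq}
\sum_{a\in A\cap\gamma',\ a_n=1}c_ax^{a-m}(p).
\end{equation}
Up to a non-zero factor, this is the value of $\partial_nf_{\gamma'}$ at any point of $T^I$ representing $p$. Since $h/x^m$ is a unit, the second condition follows.

Conversely, assume both conditions. By the second, there is $m\in A\cap\gamma'$ with $m_n=1$. By the first, $x^m$ divides near $p$ every monomial on $X$ that involves $x_n$. So $h/x^m$ is regular at $p$, with the non-zero value (\ref{unit_eq}). Hence $\partial_nf=(x^m/x_n)(h/x^m)$ has no zeros in $U$ near $p$, and $\mu(p)=0$.
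\end{proof}

\subsection{$\mathbf{B_k}$-polytopes}\label{Bk_subsec}

We recall the classification from \cite{Sel25}. A lattice polytope $Q$ in the cone $C=\R^l\oplus\R^m_{\ge0}$ is \textbf{convenient} if $\dim(Q\cap F)=\dim F$ for all faces $F$ of $C$. Its \textbf{Newton number} is
$$\nu_C(Q)=\sum_F(-1)^{\dim C-\dim F}\Vol_\Z(Q\cap F).$$
It is a \textbf{$\mathbf{B_k}$-polytope} if, with respect to some $k\ge1$ of the $m$ non-negative coordinates, it is a Cayley sum
$$\conv\bigl(Q_0\times\{0\}\cup Q_1\times\{e_1\}\cup\dots\cup Q_k\times\{e_k\}\bigr)$$
with $Q_0$ of full dimension and $\dim(Q_1+\dots+Q_k)<k$.

\begin{theorem}\cite[$B_k$-Theorem]{Sel25}\label{Bk_th}
A convenient polytope $Q\subset C$ has $\nu_C(Q)=0$ if and only if it is a $B_k$-polytope for some $k$.
\end{theorem}

\begin{cor}\label{Bk_cor}
Let $\gamma$ be a convenient face with $r=|I|-\dim\gamma\ge1$. Suppose that $N$ lies in a hyperplane $H$ at lattice distance one from the origin. Then $Q=\conv N$ is a convenient polytope in the cone
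$$C=H\cap\bigl((\R^I/\Span\gamma)\oplus\R^J_{\ge0}\bigr)\cong\R^{r-1}\oplus\R^J_{\ge0},$$
and $\gamma$ is negligible if and only if $Q$ is a $B_k$-polytope.
\end{cor}

\begin{proof}
The set $N_I$ is non-empty, and projection along one of its points gives the lattice isomorphism of cones. For $S\supset I$, the polytope $\pr P_S$ is full-dimensional, and it is a pyramid of height one over $\conv N_S$. So $Q$ is convenient, and $v_S(\gamma)$ is the lattice volume of $\conv N_S$ inside the corresponding face of $C$. Hence $\nu(\gamma)=\nu_C(Q)$.
\end{proof}

\begin{ex}\label{Bk_ex}
Let $G(y_1,\dots,y_m)$ be a generic polynomial whose Newton polytope $Q\subset\R^m_{\ge0}$ is convenient, and let
$$f=uv+u^2v^2+uG(y).$$
This polynomial is non-degenerate. The edge $\gamma$ with $f_\gamma=uv+u^2v^2$ is the set of minima of the covector $\deg_u-\deg_v$. So it is bad, it is convenient, and $\conv N\cong Q$. We have $-1/4\in\Sigma_\gamma$. The first two coefficients of a generic polynomial with this support can be made equal to $1$ by rescaling $v$ and $f$. So Theorem \ref{face_th} and Corollary \ref{Bk_cor} give
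$$-1/4\notin B_f\iff Q\text{ is a }B_k\text{-polytope}.$$
Such polytopes exist for all $m\ge1$; the unit simplex is one. This proves the second part of Corollary \ref{NZ_cor}.
\end{ex}

\subsection{Special coefficients and non-convenient faces}

\begin{ex}\label{three_ex}
Let $f=uv+u^2v^2+u+z(c+uv)$ with $c\ne0$. The exponents on each non-central face are linearly independent, so $f$ is non-degenerate. It has no critical points. The only proper interior central face is the facet $\gamma'$ with $f_{\gamma'}=f-u$. The critical points of $f_{\gamma'}$ lie on $uv=-c$, so Theorem \ref{three_th} gives
$$B_f\setminus\{0\}=\{c^2-c\}\setminus\{0\}.$$
The bad edge $\gamma$ with $f_\gamma=uv+u^2v^2$ is negligible. Its critical value $-1/4$ is a bifurcation value for $c=1/2$ and for no other $c$.
\end{ex}

\begin{ex}\label{four_ex}
Let $f=uv+u^2v^2+x+x^2(u+y)$ on $\C^4$. It is non-degenerate for the same reason, and it has no critical points. The bad edge $\gamma$ with $f_\gamma=uv+u^2v^2$ is not convenient, and $\nu(\gamma)=1-1=0$.

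Let $t\ne0$. The part of $F_t$ where $x\ne0$ is isomorphic to $\C^2\times(\C\setminus0)$. Its cohomology with compact supports lies in degrees $5$ and $6$. The part where $x=0$ consists of two copies of $(\C\setminus0)\times\C$ if $t\ne-1/4$, and of one copy if $t=-1/4$. So $\chi(F_t)=0$ for all $t\ne0$, while the rank of $H^3_c(F_t)$ drops from $2$ to $1$ at $t=-1/4$. Hence $-1/4\in B_f$. The same computation applies to all non-zero coefficients.
\end{ex}

\section{Proofs of the main theorems}\label{proofs_sec}

We first construct a trivialization when the Milnor numbers vanish. This gives Theorem \ref{euler_th} and Theorem \ref{face_th}(2). We then prove Theorem \ref{face_th}(1), and finally treat three variables.

\subsection{Points with zero Milnor number give no bifurcation}\label{trivial_subsec}

\begin{lemma}\label{trivial_lem}
Let $p_1,\dots,p_m$ be the points of $Z$ with $f(p_k)=b$, and let $p_k\in O_{\gamma_k}$. Suppose that each $\gamma_k$ is convenient and that each $\mu(p_k)=0$. Then $b\notin B_f$.
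\end{lemma}

\begin{proof}
Let $I_k,J_k,U_k,\Gamma_k$ be the objects attached to $\gamma_k$. By Remark \ref{U_rem} and Proposition \ref{positive_prop}, there are disjoint neighbourhoods $W_k\subset X$ of the $p_k$ with $\pi^{-1}(W_k)\subset U_k\setminus\Gamma_k$. Embed $X$ in an affine space by monomials. Choose smooth functions $0\le\theta_k\le1$ on $X$, with compact supports $K_k\subset W_k$, that are equal to $1$ near $p_k$. Choose an open disc $D$ centred at $b$ whose closure contains no other point of $f(Z)$. Since $L$ is proper, $|L|$ is bounded below by a positive constant on the set where $f\in D$ and $\sum\theta_k<1$.

Consider the vector fields
$$\xi_0=\frac{\sum_{i=1}^n\overline{L_i}\,x_i\partial_i}{|L|^2},\qquad
\xi_k=\frac{\sum_{j\in J_k}\overline{\partial_jf}\,\partial_j}{\sum_{j\in J_k}|\partial_jf|^2},\qquad
\xi=\Bigl(1-\sum_k\theta_k\Bigr)\xi_0+\sum_k\theta_k\xi_k .$$
The field $\xi$ is smooth on $f^{-1}(D)\subset\C^n$, and $df(\xi)=1$. We claim that for $e\in\C$ a trajectory $x(\tau)$ of $e\xi$ cannot leave every compact subset of $\C^n$ in finite time while $f(x(\tau))$ stays in $D$.

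When $\pi(x)\notin\bigcup K_k$, we have $|\dot x_i|\le C|x_i|$ for all $i$. So every monomial coordinate $z$ of $X$ satisfies $|\dot z|\le C'|z|$ at these times. Since the $K_k$ are compact, the curve $\pi(x(\tau))$ is bounded on a bounded time interval. Its speed outside $\bigcup K_k$ is then also bounded, so the time needed to pass from one $K_k$ to another is bounded below. Hence, from some moment on, the curve meets at most one of the $K_k$.

If it meets none, all $x_i$ stay bounded by Gronwall's inequality. Suppose that it meets $K_k$, and consider it from such a moment on. The field $\xi_k$ has no components in the directions $i\in I_k$. So $|\dot x_i|\le C|x_i|$ holds for these $i$ at all times, and $x_i$ and $1/x_i$ stay bounded. For $j\in J_k$, the monomial of Remark \ref{U_rem} is a function on $X$, so it is bounded along the curve. Hence $x_j$ is bounded too. This proves the claim.

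Sending $(x,t)$ to the image of $x$ under the time-one flow of $(t-b)\xi$ now gives a diffeomorphism $F_b\times D\to f^{-1}(D)$ over $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{euler_th}]
By Proposition \ref{positive_prop}, all the numbers $\mu(p)$ with $f(p)=b$ are non-negative. By Proposition \ref{jump_prop}, condition (2) says that one of them is positive. Clearly (2) implies (1), and (1) implies (2) by Lemma \ref{trivial_lem}. Since $\varphi$ is finite, condition (3) says that for some $\gamma$ a point $p\in Z\cap O_\gamma$ with $f(p)=b$ lies in $\overline\Gamma$. By Proposition \ref{positive_prop} this is equivalent to (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{face_th}(2)]
Let $f$ be generic and $b\in\Sigma_\gamma$. By Lemma \ref{generic_lem}, all points of $Z$ with value $b$ lie in $O_\gamma$ and have Milnor number $\nu(\gamma)=0$. Lemma \ref{trivial_lem} applies.
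\end{proof}

\subsection{Faces with non-zero Newton number give bifurcation values}

Here we make no assumption on the other faces. The terms in Proposition \ref{jump_prop} may therefore have different signs. Following \cite{Tak20} we use vanishing cycles, but we keep the complexes themselves and not only their Euler characteristics.

\begin{proof}[Proof of Theorem \ref{face_th}(1)]
Put $X'=\varphi(X)\subset\C^A$ and $K=R(\varphi\pi)_!\C_{\C^n}$. This complex depends only on $A$. It is torus-equivariant and supported on $X'$. So it is constructible with respect to the orbits $O'_\delta=\varphi(O_\delta)$, which form a Whitney stratification. Let $m_\delta$ be the alternating sum over $i$ of the multiplicities of $\overline{T^*_{O'_\delta}}$ in the characteristic cycles of ${}^pH^iK$.

Let $\ell=\sum c_az_a$, so that $f=\ell\circ\varphi\circ\pi$ and $Rf_!\C=R\ell_!K$. The stratified critical locus of $\ell$ on $X'$ is the finite set $\varphi(Z)$.

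\emph{Step 1. For every $b\in\C$,}
\begin{equation}\label{sum_eq}
\Phi_{t-b}(Rf_!\C)\cong\bigoplus_{z\in\varphi(Z),\ \ell(z)=b}(\Phi_{\ell-b}K)_z .
\end{equation}
Let $\overline{X'}$ be the closure of $X'$ in $\mathbb P(\C\oplus\C^A)$, with hyperplane at infinity $z_0=0$. Put
$$Y=\{(z,t)\in\overline{X'}\times\C:\ell(z)=tz_0\}.$$
The projection $t:Y\to\C$ is proper, and its restriction to $\{z_0\ne0\}\cong X'$ is $\ell$. On the orbit at infinity of a non-central face $\delta$, the equation of $Y$ is $f_\delta=0$. By non-degeneracy, each hyperplane $\ell=tz_0$ is transversal to the orbits at infinity, and hence to all orbits near infinity. So near infinity the orbits induce a Whitney stratification of $Y$ on whose strata $t$ is a submersion. By Theorem \ref{sheaf_th}(1), the extension of $K$ by zero has no vanishing cycles there, and (\ref{sum_eq}) follows.

\emph{Step 2. If $\Sigma_\gamma\ne\emptyset$ and $\nu(\gamma)\ne0$, then $m_\gamma\ne0$.}
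The critical points of $f_\gamma$ on $O_\gamma$ are isolated, so they persist under a small change of the coefficients. Neither $m_\gamma$ nor $\nu(\gamma)$ depends on the coefficients. So in this step we may assume that $f$ is generic.

Let $p\in Z\cap O_\gamma$, $z=\varphi(p)$ and $b=f(p)$. By Lemma \ref{generic_lem}(3), the sum (\ref{sum_eq}) has the single term at $z$. The intersection of two different varieties $\overline{T^*_{O'_\delta}}$ has dimension less than $|A|$, so it misses the graph of $d\ell$ for generic $\ell$. By Lemma \ref{generic_lem}(1), this graph meets $T^*_{O'_\gamma}$ transversally. By Theorem \ref{sheaf_th}, the Euler characteristic of the right-hand side of (\ref{sum_eq}) is $m_\gamma$.

The Euler characteristic of the left-hand side is $\pm(\chi(F_b)-\chi_\gen)$. By Proposition \ref{jump_prop} and Lemma \ref{generic_lem}, this is a non-zero multiple of $\nu(\gamma)$. So $m_\gamma\ne0$.

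\emph{Step 3.} Now let $f$ be any non-degenerate polynomial with support $A$. Let $p\in Z\cap O_\gamma$, $z=\varphi(p)$ and $b=f(p)$. By Step 2, the variety $\overline{T^*_{O'_\gamma}}$ occurs in the characteristic cycle of some ${}^pH^iK$. This cycle is effective, and $z$ is an isolated stratified critical point of $\ell$ with $(z,d\ell)\in T^*_{O'_\gamma}$. By Theorem \ref{sheaf_th}(2),
$$(\Phi_{\ell-b}\,{}^pH^iK)_z\ne0 .$$
Near $z$ the complex $\Phi_{\ell-b}K$ is supported at $z$, and $\Phi$ commutes with perverse cohomology. So $(\Phi_{\ell-b}K)_z\ne0$. By (\ref{sum_eq}), the cohomology sheaves of $Rf_!\C$ are not all locally constant near $b$. Hence $b\in B_f$.
\end{proof}

Interior faces have $\nu(\gamma)>0$, so this proves the first part of Corollary \ref{NZ_cor}.

\subsection{Three variables}\label{three_subsec}

\begin{proof}[Proof of Theorem \ref{three_th}]
Let $p\in Z\cap O_\gamma$ with $\gamma\ne\{0\}$. We go through the possible faces $\gamma$ and show two things.
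\begin{itemize}
\item We have $\mu(p)\ge0$, with strict inequality if $\gamma$ is not convenient.
\item If $\mu(p)>0$, then $f(p)\in\Sigma(f_{\gamma'})$ for some interior central face $\gamma'$.
\end{itemize}

(a) \emph{The face $\gamma$ is interior.} Then $\mu(p)=d_{[3]}(p)>0$, and we take $\gamma'=\gamma$.

(b) \emph{The face $\gamma$ is convenient and $\dim\gamma=|I|<3$.} This includes every $2$-face in a coordinate plane. Then $p\in T^I\subset U$. By Proposition \ref{positive_prop}, $\mu(p)\ge0$, and $\mu(p)>0$ exactly when $p$ is a critical point of $f=f_P$. The only interior face containing $\gamma$ is $P$.

(c) \emph{The face $\gamma$ is a non-convenient edge with $I=\{1\}$.} Then
$$\mu(p)=d_{\{1,2,3\}}(p)-d_{\{1,2\}}(p)-d_{\{1,3\}}(p)+d_{\{1\}}(p).$$
One of the two middle terms is zero. The other is at most $d_{\{1,2,3\}}(p)$, being the dimension of a quotient algebra or zero. The last term is positive, so $\mu(p)>0$. One of the two facets containing $\gamma$ is interior; call it $\gamma'$. All monomials of $f_{\gamma'}-f_\gamma$ are divisible by $x_2x_3$. So $p$, viewed as a point of the $x_1$-axis, is a critical point of $f_{\gamma'}$.

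In the remaining cases $\gamma$ is an edge with $I=\{1,2\}$. The points of $T^I$ representing $p$ form a coset $E$ of a one-dimensional subtorus. For an interior facet $\gamma'\supset\gamma$ we have $f_{\gamma'}|_{x_3=0}=f_\gamma$. So a point of $E$ is critical for $f_{\gamma'}$ exactly when $\partial_3f_{\gamma'}$ vanishes there. The restriction of $\partial_3f_{\gamma'}$ to $E$ is a constant multiple of a monomial.

(d) \emph{The edge $\gamma$ is convenient.} It lies in $P_I$ and in one interior facet $\gamma'$. By Proposition \ref{B1_prop}, $\mu(p)\ge0$, and $\mu(p)>0$ exactly when the points of $E$ are critical for $f_{\gamma'}$.

(e) \emph{The edge $\gamma$ is not convenient.} Then $\mu(p)=d_{[3]}(p)>0$, we have $f|_{x_3=0}=f_\gamma$, and both facets $\gamma_1,\gamma_2$ containing $\gamma$ are interior. If $\partial_3f_{\gamma_k}$ vanishes on $E$ for some $k$, we take $\gamma'=\gamma_k$. Otherwise these two functions are terms of different degrees in the Laurent polynomial $\partial_3f|_E$. This polynomial then has a zero, which is a critical point of $f$, and we take $\gamma'=P$.

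Now let $b\ne0$. By the first claim, Proposition \ref{jump_prop} and Lemma \ref{trivial_lem}, the following are equivalent: $b\in B_f$; $\chi(F_b)\ne\chi_\gen$; $\mu(p)>0$ for some $p\in Z$ with $f(p)=b$. By the second claim, $B_f\setminus\{0\}$ is contained in the union in the theorem.

Conversely, let $y\in T^S$ be a critical point of $f_{\gamma'}$ on $\C^3$ with value $b\ne0$, where $\gamma'$ is central and interior. If $\gamma'=P$, then $b\in\Sigma(f)\subset B_f$. Otherwise put $\gamma=\gamma'\cap\R^S$. The point $y$ represents a point $p\in Z\cap O_\gamma$ with $f(p)=b$, and $\gamma\ne\{0\}$. In cases (a), (c) and (e) we have $\mu(p)>0$. Case (b) cannot occur, since $\gamma'\ne P$. In case (d) we have $S=I$ and $y\in E$, so again $\mu(p)>0$. Hence $b\in B_f$.
\end{proof}

\end{document}
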